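\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\eo}{\mathbf e_o}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[EM for Gaussian latent tree models]{Global convergence of the EM algorithm for Gaussian latent tree models through boundary stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The EM algorithm is a standard way to fit a Gaussian latent tree model, but its global convergence has been established only for trees with one hidden vertex. For larger trees the obstacle is the boundary of the parameter space, which carries many spurious fixed points. We stratify this boundary and analyze the fixed points on all strata. We deduce, for every tree and all true edge correlations in $(0,1)$, that the population likelihood has a single local maximum, boundary included. We then prove that population EM converges to the truth from every starting point with edge correlations in $(0,1)$, provided that the truth avoids a proper algebraic subset. For sampled data no true parameters are excluded: with probability tending to one, EM converges to the global maximum likelihood estimator from all of these starting points simultaneously.
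\end{abstract}

\maketitle

\section{Introduction}

Gaussian latent tree models explain the correlations among observed variables by a tree of unobserved ones. The simplest of them, with a single hidden variable, is Spearman's one-factor model \cite{Spearman}. Larger trees were used by Felsenstein \cite{Fels} to describe the evolution of continuous traits, and they now also appear in network tomography and in linguistics. A survey of latent tree models is given in \cite{Zw}.

The likelihood of such a model is not concave, and it is commonly maximized with the EM algorithm \cite{DLR}. The general guarantees for this algorithm are local \cite{BWY}. Global convergence is known for some models with one hidden variable, such as balanced mixtures of two Gaussians \cite{DTZ,XHM}, and it already fails for mixtures of three \cite{Jin}. For trees of two-state variables with short edges, Clancy, Lyu and Roch \cite{CLR} prove that the population likelihood is concave in a box around the truth.

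Dagan, Daskalakis and Kandiros \cite{DDK} asked when EM converges to the true parameters of a Gaussian latent tree model. They showed, for every tree, that the truth is the only stationary point of the population likelihood whose edge correlations lie strictly between $0$ and $1$. They also showed that EM converges to it if the tree is a star. To our knowledge the question has remained open for all other trees. The difficulty is that the iterates might approach the boundary, where some edge correlations equal $0$ or $1$. For a star the boundary fixed points can be listed. For a general tree they include the critical points of misspecified factor models, and continua of points at which the parametrization is singular.

Our approach is taken from the study of the binary latent class model by Allman et al.\ \cite{ABE}. They split the boundary of the model into strata, recognize each stratum as a smaller statistical model, and match the strata with the solutions of the EM fixed point equations of \cite{KRS}. They use this to compute estimators. We use the same decomposition to show that no stratum can capture the algorithm.

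\subsection{Outline of Results}
Theorem~\ref{thm:main} describes the population fixed points on every stratum. Its main ingredient is an identity which shows that, whenever a fixed point contracts a connected set of edges, the likelihood increases as one of them is reopened. In Section~\ref{sec:mle} we deduce that the likelihood has exactly one local maximum on the whole parameter space, for the true covariance matrix and for all data close to it (Theorem~\ref{thm:mle}).

The absence of spurious local maxima does not imply convergence, since EM slows down at the boundary and can be pushed towards it by the rescaling of the hidden variables. Section~\ref{sec:em} deals with this. Theorem~\ref{thm:em} states that, on every tree and from every starting point with edge correlations in $(0,1)$:
\begin{itemize}
\item population EM converges to the truth, for all true parameters outside a proper algebraic subset;
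\item EM on a sample converges to the global maximum likelihood estimator (MLE), for all true parameters, on one event whose probability tends to one.
\end{itemize}
We do not settle population EM on the exceptional subset, and we do not obtain polynomial bounds on the sample size and the running time like those given for stars in \cite{DDK}.

\section{Definitions and Background}\label{sec:def}

Let $T=(V,E)$ be a tree with a set $L$ of $n\ge3$ leaves. The other vertices are \emph{hidden} and have degree at least three. For $\rho\in[0,1]^E$, let $\Gamma_{uv}$ be the product of the $\rho_e$ along the path from $u$ to $v$. Then $\Gamma$ is the correlation matrix of a centered Gaussian vector $(z_v)_{v\in V}$ that is Markov on $T$. We write
$$\Sigma=\Sigma(\rho)=\Gamma_{LL},\qquad a_u=\Gamma_{Lu}\in\R^L,\qquad \omega_e=1-\rho_e^2 .$$
An edge is \emph{contracted} if $\rho_e=1$ and \emph{open} otherwise. Once the ends of all contracted edges are identified, $\Gamma$ becomes nonsingular. Its inverse is then supported on the vertices and edges, and has nonpositive off-diagonal entries. So $\Sigma$ is positive definite exactly on
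$$\Theta=\{\rho\in[0,1]^E:\text{ no path of contracted edges joins two leaves}\}.$$
The model $\M_T$ consists of the matrices $\Lambda\Sigma(\rho)\Lambda$ with $\rho\in\Theta$ and $\Lambda$ positive diagonal. As in \cite{DDK}, we work with nonnegative correlations. Nonzero correlations of arbitrary signs reduce to this case by changing the signs of variables, and the changes needed at the leaves can be read off the observed correlations.

We use one standard fact about trees, which follows from the three-point and four-point formulas \cite{SS}.

\begin{proposition}\label{prop:paths}
On a tree with no vertex of degree two, real edge weights are determined by their sums along the paths between leaves.
\end{proposition}

The data are a positive definite matrix $S$ with positive entries, and the log-likelihood is
$$\ell_S(\Sigma)=-\tfrac12\log\det\Sigma-\tfrac12\tr(\Sigma^{-1}S).$$
We abbreviate $\ell_S(\Sigma(\rho))$ to $\ell(\rho)$. In the \emph{population} case $S=\Sigma^*=\Sigma(\rho^*)$ with $\rho^*\in(0,1)^E$, and a star marks quantities evaluated at $\rho^*$. Put
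$$K=\Sigma^{-1},\qquad R=K(S-\Sigma)K,\qquad \ip xy=x^TRy .$$

The E-step combines the law $N(0,S)$ on the leaves with the current conditional law of the hidden variables. The resulting covariance matrix is
$$\tG_{uv}=\Gamma_{uv}+\ip{a_u}{a_v}.$$
The M-step returns the Gaussian Markov law on $T$ that agrees with $\tG$ on all vertices and edges; see \cite{DDK}. Both steps commute with rescaling of the variables, and after one iteration the leaves have the variances given by $S$. We therefore take $S$ to be a correlation matrix and regard EM as the map $\rho\mapsto\rho'$ with
$$\rho'_{uv}=\tG_{uv}\big/\sqrt{\tG_{uu}\tG_{vv}}\qquad(uv\in E).$$
Other initial variances affect only the first iteration, to which the proof of Lemma~\ref{lem:basic}(b) applies unchanged.

\begin{definition}
Let $N(\rho)$ be the largest of the numbers $|\ip{a_u}{a_v}|$ with $u=v$ or $uv\in E$. A point $\rho\in\Theta$ is a \emph{fixed point} if $N(\rho)=0$.
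\end{definition}

An edge $e=uv$ splits the leaves into a set $A$ on the side of $u$ and a set $A'$ on the side of $v$. Let $\alpha=\alpha_e$ be the restriction of $a_u$ to $A$, and $\beta=\beta_e$ the restriction of $a_v$ to $A'$. Restrictions are always padded with zeros. Then
$$a_u=\alpha+\rho_e\beta,\qquad a_v=\rho_e\alpha+\beta,\qquad \partial\ell/\partial\rho_e=\ip\alpha\beta .$$
The \emph{slope} of $e$ is $g_e=-\ip\alpha\beta$. A positive slope means that the likelihood rises when $\rho_e$ is lowered. If $e$ is open, solving for $\alpha$ and $\beta$ gives
\begin{equation}\label{eq:open}
|\ip\alpha\alpha|,\ |\ip\alpha\beta|,\ |\ip\beta\beta|\ \le\ 4N/\omega_e^2 .
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] For $\rho\in\Theta$, $A\subseteq L$ and $u\in V$, the vector $\Sigma_A^{-1}\Gamma_{Au}$ is nonnegative.
\item[(b)] EM maps $(0,1)^E$ into itself.
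\item[(c)] One compact set $\Theta_0\subset\Theta$ contains all fixed points and all images of points of $(0,1)^E$, for all data matrices near $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\in(0,1)^E$, $J=\Gamma^{-1}$ and $U=V\setminus A$. The matrix $J_{UU}$ is positive definite with nonpositive off-diagonal entries, so its inverse is nonnegative. Hence the regression coefficients $-J_{UU}^{-1}J_{UA}$ are nonnegative, and (a) follows by continuity. Taking $A=L$, we see that $\tG_{uv}$ is the sum of a nonnegative conditional covariance and the positive number $(Ka_u)^TS(Ka_v)$. Since $\tG$ is positive definite, this proves (b).

For (c), normalize $\tG$ to be a Gram matrix of unit vectors. Its leaf block is $S$. By the triangle inequality, every path between two leaves has an edge whose correlation in $\tG$ is at most $1-\min_{i\ne j}(1-S_{ij})/|E|^2$. This condition defines a compact subset of $\Theta$.
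\end{proof}

\begin{lemma}\label{lem:step}
Let $\rho\in(0,1)^E$ and $d=\ell(\rho')-\ell(\rho)$. Then $d\ge0$, and if $d\le1$ the quantities $N(\rho)$, $|\rho'_e-\rho_e|$ and $|\log(\omega'_e/\omega_e)|$ are $O(\sqrt d)$. The limit points of an EM trajectory form a compact connected set $\Omega\subset\Theta$ of fixed points, on which $\ell$ is constant.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the complete laws before and after the step. The usual EM inequality bounds $d$ below by the expectation of $\log(P'/P)$ under $\tG$. This expectation involves only moments on vertices and edges, so it equals the divergence $\mathrm{KL}(P'\|P)$. Passing to the two ends of an edge $e$ can only decrease the divergence. Thus, for the corresponding $2\times2$ matrices, each eigenvalue $\lambda$ of $\Gamma_e^{-1}\tG_e$ satisfies $\lambda-1-\log\lambda\le2d$. So $\tG_e$ lies between $e^{-O(\sqrt d)}\Gamma_e$ and $e^{O(\sqrt d)}\Gamma_e$ in the semidefinite order. Comparing entries and determinants gives the three estimates. Along a trajectory $\ell$ increases and is bounded, so $d\to0$. The last claim follows from the estimates and Lemma~\ref{lem:basic}(c).
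\end{proof}

\section{Boundary Stratification of the EM Fixed Points}\label{sec:strata}

On the boundary of $\Theta$ the tree falls apart into a forest, and some of the remaining edges are contracted. This geometry is described in \cite{DLWZ,SZAS}. We need the following terms.

\begin{definition}
Let $\rho\in\Theta$. Two leaves $i,j$ lie in the same \emph{block} if $\Sigma_{ij}>0$. A block $B$ spans a subtree $T_B$, and these subtrees are vertex-disjoint. A \emph{segment} is a maximal path of $T_B$ whose inner vertices have degree two in $T_B$. A segment is \emph{tight} if all its edges are contracted, and these edges are then also called tight. A \emph{cluster} is a connected component of the graph formed by the tight edges. Two points lie in the same \emph{stratum} if they have the same blocks and the same tight edges.
\end{definition}

Replacing each segment $s$ of $T_B$ by one edge gives a tree $\overline T_B$ with no vertex of degree two. The matrix $\Sigma_B$ is the correlation matrix of the model on $\overline T_B$ with the positive parameters $\rho_s=\prod_{e\in s}\rho_e$. A block with at most two leaves has no tight segment. The stratum with one block and no cluster is $(0,1)^E$.

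\subsection{Small correlations}
The first two lemmas say that weakly linked parts of the tree attract each other. For stars this effect was used in \cite{DDK}. From now on $c$ and $C$ are positive constants that may change from line to line.

\begin{lemma}\label{lem:small}
There is $\rho_0\in(0,\frac12)$ such that $\ip{\alpha_e}{\beta_e}\ge c\,|\alpha_e|\,|\beta_e|$ whenever $\rho\in\Theta_0$ and $\rho_e\le\rho_0$. The constants are uniform over data matrices near $S$.
\end{lemma}

\begin{proof}
The matrix $\Sigma$ differs from $\Sigma_A\oplus\Sigma_{A'}$ by $O(\rho_e|\alpha||\beta|)$, and both inverses are bounded on $\Theta_0$. Therefore
$$\ip\alpha\beta=(\Sigma_A^{-1}\alpha)^TS_{AA'}(\Sigma_{A'}^{-1}\beta)+O(\rho_e|\alpha|^2|\beta|^2).$$
By Lemma~\ref{lem:basic}(a) and the positivity of $S$, the first term is at least $c|\alpha||\beta|$.
\end{proof}

Fix $\bar\rho\in\Theta$. For $\rho$ near $\bar\rho$, let $\eps(\rho)$ be the largest entry of $\Sigma(\rho)$ between two different blocks of $\bar\rho$, with $\eps=0$ if there is one block. Let $\ell^\circ(\rho)=\sum_B\ell_{S_B}(\Sigma_B(\rho))$, where $B$ runs over the blocks of $\bar\rho$.

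\begin{lemma}\label{lem:cross}
Near $\bar\rho$ we have $\ell(\rho)\ge\ell^\circ(\rho)+c\,\eps(\rho)$. This does not require $S$ to have unit diagonal.
\end{lemma}

\begin{proof}
For two blocks $B,B'$, let $u\in T_B$ and $v\in T_{B'}$ be the ends of the shortest path between the two subtrees. Then $\Sigma_{BB'}=\Gamma_{uv}\Gamma_{Bu}\Gamma_{B'v}^T$. Expanding $\ell_S$ at the block diagonal part of $\Sigma$ gives
$$\ell-\ell^\circ=\sum_{\{B,B'\}}\Gamma_{uv}\,(\Sigma_B^{-1}\Gamma_{Bu})^TS_{BB'}(\Sigma_{B'}^{-1}\Gamma_{B'v})+O(\eps^2).$$
As in the previous proof, each summand is at least $c\,\Gamma_{uv}|\Gamma_{Bu}||\Gamma_{B'v}|$. Hence the sum is at least $c\eps$.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $B$ be a block of a fixed point. If $|B|\le2$, then $\Sigma_B=S_B$. If $|B|\ge3$, then $(\rho_s)$ is a fixed point on $\overline T_B$ for the data $S_B$, and each tight edge has the same slope as its segment.
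\end{lemma}

\begin{proof}
Since $\Sigma$ is block diagonal, $R_{BB}$ is the matrix $R$ of the problem on $\overline T_B$. For $u\in T_B$ the vector $a_u$ is supported on $B$, so the equations at vertices carry over. Let $s$ be a segment with ends $u,v$. If $s$ is tight, then $a_u=a_v$, and $\alpha_s=\alpha_e$, $\beta_s=\beta_e$ for all $e\in s$. Otherwise $s$ has an open edge $e$. By \eqref{eq:open} the form vanishes on the span of $\alpha_e$ and $\beta_e$, which contains $a_u$ and $a_v$. If $|B|=2$, this span is $\R^B$, so $R_{BB}=0$. The case $|B|=1$ is trivial.
\end{proof}

\subsection{Main Theorem}
In this subsection $S=\Sigma^*$, except in Lemma~\ref{lem:id}. We write $\tau_e=-\log\rho^*_e>0$.

\begin{theorem}\label{thm:main}
Let $\rho$ be a fixed point for $S=\Sigma^*$.
\begin{enumerate}
\item If a cluster contains a leaf, then all its edges have positive slope.
\item If a cluster $\cC$ contains no leaf, then $\sum_{e\in\cC}\tau_eg_e>0$.
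\item If there is no cluster, then $\Sigma_B=\Sigma^*_B$ for every block $B$. In particular, $\rho^*$ is the only fixed point in $(0,1)^E$.
\item There is a proper algebraic subset $Z\subset\R^E$, depending only on $T$, such that no tight edge has slope zero if $\rho^*\notin Z$.
\end{enumerate}
\end{theorem}

Three comments are in order before the proof.

(a) \emph{The interior.} The last sentence of (3) is the theorem of \cite{DDK}. The reduction to a one-factor problem at a hidden vertex, which we extend to clusters, also comes from that paper.

(b) \emph{Negative slopes.} The average in (2) cannot be replaced by a statement about each edge. Section~\ref{sec:five} gives an example.

(c) \emph{Small trees.} If $T$ has at most two hidden vertices, a cluster without leaves is a single edge. Then (1) and (2) show that $Z$ can be taken to be empty.

\medskip
A \emph{class} of $\rho$ is a connected component of the graph with vertex set $V$ and the contracted edges as its edges. A class may be a single vertex, and it contains at most one leaf. All vertices $u$ of a class have the same vector $a_u$, which we call $a$. The unit vector of a leaf $o$ is denoted by $\eo$.

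\begin{lemma}\label{lem:id}
At a fixed point for any data $S$, every edge $e=uv$ satisfies
$$\ip\alpha\alpha=\ip\beta\beta=g_e,\qquad \ip{a_u}\beta=\ip{a_v}\alpha=0,\qquad \omega_eg_e=0 .$$
Moreover, $(R\Sigma)_{ii}=0$ for every leaf $i$.
\end{lemma}

\begin{proof}
For an open edge, use \eqref{eq:open}. Now consider a class. Its vector $a$ is the sum of its restrictions $b_k$ to the leaves beyond the open edges leaving the class, plus $\eo$ if the class contains a leaf $o$. The open case gives $\ip a{b_k}=0$. Together with $\ip aa=0$, this gives $\ip a\eo=0$ when $o$ is present. For an edge of the class, $\alpha$ and $\beta$ are complementary partial sums of these vectors. So $\ip a\alpha=\ip a\beta=0$ and $a=\alpha+\beta$, and the identities follow. Finally, if $e=iv$ is the edge at a leaf $i$, then $(R\Sigma)_{ii}=\ip\alpha{\alpha+\rho_e\beta}=(1-\rho_e)g_e=0$.
\end{proof}

In the next three lemmas $\rho$ is a fixed point with all $\rho_e>0$. Let $\cD$ be either a subtree of a class without leaves, or a whole class containing a leaf. Number the edges leaving $\cD$. The $k$th one has an end $u_k\in\cD$ and leads to a set $A_k$ of leaves. Let $b_k$ be the restriction of $a$ to $A_k$. The conditional covariance $\Psi_k=\Sigma_{A_k}-b_kb_k^T$ of these leaves given $z_{u_k}$ is nonsingular. Put
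$$h_k=\Psi_k^{-1}b_k,\qquad y_k=h_k^Tb_k,\qquad p_k=h_k^Ta^*_{u_k},\qquad W_{jk}=h_j^TSh_k-y_jy_k\quad(j\ne k).$$
We have $y_k>0$. Also $h_k=(1+y_k)\Sigma_{A_k}^{-1}b_k$ is nonnegative and nonzero, so $p_k>0$. Note that $W_{jk}=h_j^T(S-\Sigma)h_k$. If the $k$th edge is $e=u_kv$, then
\begin{equation}\label{eq:peel}
p_k=\rho^*_e\cdot h_k^Ta^*_v ,
\end{equation}
and the second factor involves $\rho^*$ only on the edges beyond $v$.

\begin{lemma}\label{lem:hidden}
Let $\cD$ be a subtree of a class without leaves, and suppose that all edges leaving $\cD$ have slope zero. If $\cD$ has an edge, then $\sum_{e\in\cD}\tau_eg_e>0$. If $\cD$ is a single vertex, then $p_k=y_k$ for all $k$.
\end{lemma}

\begin{proof}
We have $\Sigma=\bigoplus_k\Psi_k+aa^T$. With $h=\sum h_k$ and $Y=\sum y_k$, the Sherman--Morrison formula gives
$$Ka=\frac{h}{1+Y},\qquad Kb_k=h_k-\frac{y_k}{1+Y}\,h .$$
By Lemma~\ref{lem:id} and the hypothesis, $\ip aa=\ip a{b_k}=\ip{b_k}{b_k}=0$. The first two equations say that $h^T(S-\Sigma)h=0$ and $h^T(S-\Sigma)h_k=0$. Hence $\ip{b_j}{b_k}=h_j^T(S-\Sigma)h_k$ for all $j,k$. It follows that
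\begin{equation}\label{eq:W}
\sum_{j\ne k}W_{jk}=0\quad\text{for each }k,\qquad g_e=-\sum_{j<k,\ e\in[j,k]}W_{jk}\quad\text{for }e\in\cD,
\end{equation}
where $[j,k]$ is the path from $u_j$ to $u_k$.

Since $S$ comes from the tree, $h_j^TSh_k=p_jp_k\prod_{e\in[j,k]}\rho^*_e$. With $\mu_k=\log(p_k/y_k)$ we can write
\begin{equation}\label{eq:phi}
W_{jk}=y_jy_k\,(\exp\varphi_{jk}-1),\qquad \varphi_{jk}=\mu_j+\mu_k-\sum_{e\in[j,k]}\tau_e .
\end{equation}
Multiply $W_{jk}$ by $\varphi_{jk}$ and sum. By \eqref{eq:W} the terms with $\mu$ cancel, and we obtain
$$\sum_{e\in\cD}\tau_eg_e=\sum_{j<k}y_jy_k\,(\exp\varphi_{jk}-1)\,\varphi_{jk}.$$
The right side is positive unless $\varphi=0$. Apply Proposition~\ref{prop:paths} to the tree formed by $\cD$ and the edges leaving it. It shows that $\varphi=0$ only if all $\mu_k$ and all $\tau_e$ with $e\in\cD$ vanish. This is impossible if $\cD$ has an edge. If $\cD$ has none, the left side is zero, so $\mu=0$.
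\end{proof}

\begin{lemma}\label{lem:leaf}
Let $\cD$ be a class containing a leaf $o$. Then $y_k=p_k\Gamma^*_{u_ko}$ for all $k$, and all edges of $\cD$ have positive slope.
\end{lemma}

\begin{proof}
Here $a=\Sigma\eo$ and $\Sigma h_k=b_k+y_ka$. Thus $Ka=\eo$ and $Kb_k=h_k-y_k\eo$. As $(S-\Sigma)_{oo}=0$, the equation $\ip a{b_k}=0$ reads $\eo^T(S-\Sigma)h_k=0$. This says that $y_k=\eo^TSh_k=p_k\Gamma^*_{u_ko}$. For $j\ne k$ it also gives
$$\ip{b_j}{b_k}=W_{jk}=\sum_{i\in A_j}\sum_{i'\in A_k}(h_j)_i(h_k)_{i'}\,(S_{ii'}-S_{io}S_{i'o}).$$
This is positive, because $S_{io}S_{i'o}\le(\rho^*_f)^2S_{ii'}$ for the edge $f$ at $o$. Now let $e\in\cD$, and let $\beta$ belong to the side away from $o$. Then $\beta$ is a sum of at least two of the $b_k$. Since $\ip{b_k}{b_k}=0$, we get $g_e=\ip\beta\beta>0$.
\end{proof}

The next proof uses the convexity argument behind Birch's theorem for log-linear models; see \cite{PS}.

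\begin{lemma}\label{lem:generic}
The set of $\rho^*$ that admit a fixed point with all $\rho_e>0$ and a contracted edge of slope zero is semialgebraic of dimension less than $|E|$.
\end{lemma}

\begin{proof}
Fix the set $E_1$ of contracted edges and the edge $f\in E_1$ of slope zero. By Lemma~\ref{lem:leaf}, the class of $f$ has no leaf. The pairs $(\rho,\rho^*)$ in question form a semialgebraic set. It is enough to show that such a pair is determined by the $|E|-1$ numbers $(\rho_e)_{e\notin E_1}$ and $(\rho^*_e)_{e\in E_1\setminus\{f\}}$; see \cite[Section 2.8]{BCR}.

Take two pairs for which these numbers agree. They have the same $\rho$, and so the same $h_k$ and $y_k$ for each class. For a class without leaves, let $W,\varphi$ and $W',\varphi'$ be the two versions of \eqref{eq:phi}. Then $\varphi_{jk}-\varphi'_{jk}$ equals $(\mu_j-\mu_j')+(\mu_k-\mu'_k)$, minus $\tau_f-\tau'_f$ if $f\in[j,k]$. By \eqref{eq:W} and $g_f=g'_f=0$,
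$$\sum_{j<k}(W_{jk}-W'_{jk})(\varphi_{jk}-\varphi'_{jk})=0 .$$
Each term is positive unless $\varphi_{jk}=\varphi'_{jk}$. So $\varphi=\varphi'$. By Proposition~\ref{prop:paths} the numbers $p_k$ agree, and so does $\tau_f$ if $f$ lies in the class. For a class with a leaf, the $p_k$ agree by Lemma~\ref{lem:leaf}. Finally, \eqref{eq:peel} determines $\rho^*_e$ for each open edge, by induction on the number of edges beyond it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:restrict} we may work on each tree $\overline T_B$ with $|B|\ge3$. Its data $\Sigma^*_B$ come from the parameters $\rho^*_s\in(0,1)$, and its clusters are the classes that have an edge. Edges leaving a class are open, so they have slope zero. Thus (1) and (2) follow from Lemmas~\ref{lem:leaf} and~\ref{lem:hidden}.

In case (3), Lemma~\ref{lem:hidden} gives $p_k=y_k$ at every hidden vertex. If $\rho$ and $\rho^*$ agree beyond the $k$th edge $e$, then \eqref{eq:peel} gives $p_k/y_k=\rho^*_e/\rho_e$. By induction they agree on all of $\overline T_B$.

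For (4), apply Lemma~\ref{lem:generic} to every $\overline T_B$ with $B\subseteq L$ and $|B|\ge3$, and take Zariski closures. The maps $\rho^*\mapsto(\rho^*_s)$ are dominant, so the preimages of these closures are proper algebraic sets. Let $Z$ be their union.
\end{proof}

\section{Maximum likelihood estimation over $\M_T$}\label{sec:mle}

\subsection{General results}
We now pass to data near the model. The following two conditions on $S$ will be used.
\begin{enumerate}
\item[(R1)] Every cluster of every fixed point has an edge of positive slope.
\item[(R2)] No tight edge of any fixed point has slope zero.
\end{enumerate}

\begin{theorem}\label{thm:mle}
Let $\rho^*\in(0,1)^E$. There is a neighborhood $U$ of $\Sigma^*$ among correlation matrices such that, for all $S\in U$:
\begin{enumerate}
\item Condition {\rm(R1)} holds.
\item There is exactly one fixed point $\hat\rho$ in $(0,1)^E$, and the Hessian of $\ell$ is negative definite there. If $S=\Sigma^*$, then $\hat\rho=\rho^*$.
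\item The function $(\Lambda,\rho)\mapsto\ell_S(\Lambda\Sigma(\rho)\Lambda)$, with $\rho$ ranging over all of $\Theta$, has $(I,\hat\rho)$ as its only local maximizer. This point is the global maximizer.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider data $S^j\to\Sigma^*$ with fixed points $\rho^j$. By Lemma~\ref{lem:basic}(c) we may pass to a subsequence that lies in one stratum and converges to a fixed point $\rho\in\Theta$ for $\Sigma^*$. On an edge of $T_B$ both $\alpha$ and $\beta$ are nonzero, so $\rho^j_e>\rho_0$ by Lemma~\ref{lem:small} and \eqref{eq:open}. Hence $\rho$ has the same blocks as the $\rho^j$.

Suppose that the $\rho^j$ have a common cluster on which all slopes are nonpositive. It gives a subtree $\cD$ of some $\overline T_B$. In the limit, the edges of $\cD$ are contracted with nonpositive slopes, and the edges leaving $\cD$ have slope zero. This contradicts Lemma~\ref{lem:leaf} if the class of $\rho$ containing $\cD$ has a leaf, and Lemma~\ref{lem:hidden} otherwise. So (1) holds near $\Sigma^*$.

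Suppose instead that $\rho^j\in(0,1)^E$. Then $\rho$ has one block and all its slopes vanish, so $\rho=\rho^*$ by Theorem~\ref{thm:main}. Thus, for $S$ near $\Sigma^*$, all interior fixed points are near $\rho^*$. They are critical points of $\ell$. For $S=\Sigma^*$ the Hessian of $\ell$ at $\rho^*$ is the form $-\frac12\tr(K\,d\Sigma\,K\,d\Sigma)$, which is negative definite by Proposition~\ref{prop:paths}. So $\ell$ is strongly concave on a fixed ball around $\rho^*$ for all nearby $S$, and there is at most one interior fixed point.

A global maximizer exists, because $\M_T$ is closed in the positive definite cone and $\ell_S$ has compact superlevel sets. It remains to show that any local maximizer $(\Lambda,\rho)$ has $\Lambda=I$ and is an interior fixed point. Replace $S$ by $\Lambda^{-1}S\Lambda^{-1}$ for the moment. If $\rho$ had several blocks, making its zero entries slightly positive would preserve $\ell^\circ$ and would raise $\ell$, by Lemma~\ref{lem:cross}. So all $\rho_e$ are positive.

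Identify the ends of the contracted edges, and let $J$ be the inverse of the resulting $\Gamma$. Any small symmetric change of $J$ on vertices and edges stays in the model, and it changes $\Sigma$ by $-\Gamma_{L\cdot}\,dJ\,\Gamma_{\cdot L}$ to first order. Stationarity therefore gives $N(\rho)=0$. At a leaf $i$ the equation $\ip{a_i}{a_i}=0$ says that the rescaled $S_{ii}$ equals $1$. Hence $\Lambda=I$ and $\rho$ is a fixed point. A contracted edge of positive slope could be opened to raise $\ell$, so (R1) shows that no edge is contracted.
\end{proof}

\begin{proposition}\label{prop:ae}
For Lebesgue almost every positive definite matrix with positive entries, the associated correlation matrix satisfies {\rm(R2)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:restrict}, applied to each principal submatrix, it suffices to treat fixed points with all $\rho_e>0$. Fix the set $E_1$ of contracted edges and an edge $f\in E_1$ of slope zero. Let $\widehat S$ be the covariance matrix, $\Lambda^2$ its diagonal part, and $\widehat\Sigma=\Lambda\Sigma(\rho)\Lambda$. By Lemma~\ref{lem:id},
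$$\tr\big(\widehat\Sigma^{-1}(\widehat S-\widehat\Sigma)\widehat\Sigma^{-1}X\big)=0$$
whenever $X$ is the derivative of $\widehat\Sigma$ with respect to an entry of $\Lambda$, to $\rho_e$ with $e\notin E_1$, or to $\rho_f$. These derivatives are linearly independent by Proposition~\ref{prop:paths}. So each $(\Lambda,\rho)$ imposes $n+|E\setminus E_1|+1$ independent affine equations on $\widehat S$. Since $(\Lambda,\rho)$ ranges over a set of dimension $n+|E\setminus E_1|$, the matrices $\widehat S$ that occur form a semialgebraic set of positive codimension.
\end{proof}

\subsection{A tree with five leaves}\label{sec:five}

\begin{figure}[htp]
\begin{tikzpicture}[obs/.style={circle,fill=black,inner sep=1.8pt},hid/.style={circle,draw,inner sep=1.8pt}]
\node[hid,label=below:$u$] (u) at (-1.2,0) {};
\node[hid,label=below:$v$] (v) at (0,0) {};
\node[hid,label=below:$w$] (w) at (1.2,0) {};
\node[obs,label=above:$1$] (1) at (0,.9) {};
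\node[obs,label=left:$2$] (2) at (-2,.6) {};
\node[obs,label=left:$3$] (3) at (-2,-.6) {};
\node[obs,label=right:$4$] (4) at (2,.6) {};
\node[obs,label=right:$5$] (5) at (2,-.6) {};
\draw (2)--(u)--(3) (4)--(w)--(5) (1)--(v);
\draw[line width=.7mm] (u)--(v)--(w);
\end{tikzpicture}
\caption{The two thick edges form a cluster.}\label{fig:five}
\end{figure}

For the tree in Figure~\ref{fig:five}, list the squared edge correlations in the order $1,2,3,4,5,uv,vw$, and take
$$(\rho^*)^2=\big(\tfrac47,\tfrac{37}{200},\tfrac{37}{200},\tfrac1{40},\tfrac1{40},\tfrac1{74},\tfrac9{10}\big),\qquad
\rho^2=\big(\tfrac17,\tfrac1{25},\tfrac1{25},\tfrac1{25},\tfrac1{25},1,1\big).$$
Then $y=(4,1,1,1,1)/24$ and $W_{jk}=y_jy_k(\Sigma^*_{jk}/\Sigma_{jk}-1)$. Up to the symmetries $2\leftrightarrow3$ and $4\leftrightarrow5$,
$$576\,(W_{12},W_{14},W_{23},W_{24},W_{45})=\big(-2,\ 2,\ \tfrac{29}8,\ -\tfrac{13}{16},\ -\tfrac38\big).$$
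All row sums vanish, and reversing the computation that led to \eqref{eq:W} shows that $\rho$ is a fixed point. Its slopes are $576\,g_{uv}=29/4$ and $576\,g_{vw}=-3/4$. So near this point the likelihood favors opening one edge and keeping the other contracted.

A zero slope can also occur. For
$$(\rho^*)^2=\big(\tfrac{52}{109},\tfrac{17}{100},\tfrac{17}{100},\tfrac1{25},\tfrac1{25},\tfrac1{68},\tfrac9{16}\big)$$
the same point with $\rho_1^2$ changed to $13/109$ is fixed and has $g_{vw}=0$. Hence $Z$ is not empty in general.

\section{Convergence of the EM algorithm}\label{sec:em}

\begin{theorem}\label{thm:em}
Let $T$ be any tree as in Section~\ref{sec:def}, and let $\rho^*\in(0,1)^E$.
\begin{enumerate}
\item If $\rho^*\notin Z$, then population EM converges to $\rho^*$ from every point of $(0,1)^E$.
\item Let $\rho^*$ be arbitrary, and let the data be the sample covariance matrix of $m$ independent observations. With probability tending to one as $m\to\infty$, the MLE over $\M_T$ is unique and EM converges to it from every point of $(0,1)^E$.
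\end{enumerate}
In both cases the convergence is eventually geometric.
\end{theorem}

The work lies in the following statement, which does not assume that $S$ is near the model.

\begin{proposition}\label{prop:escape}
If $S$ satisfies {\rm(R1)} and {\rm(R2)}, then all limit points of an EM trajectory started in $(0,1)^E$ lie in $(0,1)^E$.
\end{proposition}

The plan is as follows. If a trajectory approaches a boundary stratum, we show that its distance from the stratum is summable over time. We also show that this distance decays more slowly than any power of time, which is a contradiction.

We assume (R1) and (R2) until the proposition is proved. For a fixed point $\bar\rho$, let $w_+$ and $w_-$ be the sums of $\omega_e$ over the tight edges of $\bar\rho$ with positive and with negative slope. We view them as functions of $\rho$, and put $w=w_++w_-$. By (R2), every tight edge contributes to $w$.

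We need the inequality of \L ojasiewicz \cite{Loj}: if $F$ is real analytic near $\bar x$, there is $q\in(\frac12,1]$ such that $|F(x)-F(\bar x)|\le C|\nabla F(x)|^{2q}$ near $\bar x$. Its use for iterative methods is standard \cite{AMA}. Those arguments do not apply directly here, because the EM steps degenerate at the boundary.

\begin{lemma}\label{lem:local}
For each fixed point $\bar\rho$ there is $q\in(\frac12,1]$ such that, for $\rho$ near $\bar\rho$,
\begin{equation}\label{eq:local}
\ell(\bar\rho)-\ell(\rho)+c\,(\eps+w_+)\ \le\ C\,(N^{2q}+w_-).
\end{equation}
\end{lemma}

\begin{proof}
The function $\ell^\circ$ is analytic in the parameters $\rho_s$ of the segments of $\bar\rho$. Let $x$ be the vector of these parameters for the segments that are not tight. Let $F(x)$ be the value of $\ell^\circ$ when the remaining ones are set to $1$. Then $F(\bar x)=\ell(\bar\rho)$, and a first-order expansion gives
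\begin{equation}\label{eq:expand}
\ell^\circ(\rho)=F(x)+\tfrac12\sum_{e\text{ tight}}g_e(\bar\rho)\,\omega_e+o(w).
\end{equation}

We claim that $|\nabla F(x)|=O(N+\eps+w)$. Let $s$ be a segment of $T_B$ that is not tight, and choose $e\in s$ with $\bar\rho_e<1$. If $u\in T_B$ and $j\in L\setminus B$, then $u$ lies on the path from $j$ to some $i\in B$, so $\Gamma_{uj}=\Sigma_{ij}/\Gamma_{iu}=O(\eps)$. Thus $\alpha_e$ and $\beta_e$ are supported on $B$ up to $O(\eps)$. Also $R_{BB}=\Sigma_B^{-1}(S_B-\Sigma_B)\Sigma_B^{-1}+O(\eps)$. Hence
$$\partial\ell^\circ/\partial\rho_e=\ip{\alpha_e}{\beta_e}+O(\eps)=O(N+\eps)$$
by \eqref{eq:open}. This derivative is $(\rho_s/\rho_e)\,\partial\ell^\circ/\partial\rho_s$, and setting the tight parameters to $1$ changes it by $O(w)$. The claim follows.

By the \L ojasiewicz inequality, $F(\bar x)-F(x)\le CN^{2q}+o(\eps+w)$. Combining this with \eqref{eq:expand} and Lemma~\ref{lem:cross} gives \eqref{eq:local}.
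\end{proof}

Now fix a trajectory $(\rho^t)$ with limit set $\Omega$.

\begin{lemma}\label{lem:constant}
All points of $\Omega$ lie in one stratum, and the slope of each tight edge has constant sign on $\Omega$. Inequality \eqref{eq:local} holds at $\rho=\rho^t$ for all large $t$, with constants independent of $t$.
\end{lemma}

\begin{proof}
Let $\bar\rho\in\Omega$, and let $\rho\in\Omega$ be close to it. The tight edges of $\bar\rho$ have nonzero slopes at $\rho$, with the same signs. They are therefore contracted at $\rho$, by Lemma~\ref{lem:id}. So $w(\rho)=0$. Since $N(\rho)=0$ and $\ell(\rho)=\ell(\bar\rho)$, inequality \eqref{eq:local} gives $\eps(\rho)=0$. Hence $\rho$ has the same blocks and the same tight edges as $\bar\rho$. The first assertion follows because $\Omega$ is connected, and the second by covering $\Omega$ with finitely many neighborhoods.
\end{proof}

The clusters and the functions $\eps,w_+,w_-$ are thus the same at all points of $\Omega$. For a cluster $\cC$, let $w_{\cC,+}$, $w_{\cC,-}$ and $w_\cC$ be the parts of $w_+$, $w_-$ and $w$ that come from its edges. The next lemma removes the term $w_-$ from \eqref{eq:local}. Each EM step rescales all $\omega_e$ in a cluster by nearly the same factor. We have no direct control of the product of these factors, so we take a ratio in which it cancels.

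\begin{lemma}\label{lem:ratio}
For each cluster $\cC$, either $\sum_tw_\cC(\rho^t)<\infty$ or $w_{\cC,-}(\rho^t)=o\big(w_{\cC,+}(\rho^t)\big)$.
\end{lemma}

\begin{proof}
Let $e=uv\in\cC$. We have $a_v-\rho_ea_u=\omega_e\beta$. So, under $\tG$, the variable $z_v-\rho_ez_u$ has variance $\omega_e+\omega_e^2\ip\beta\beta$, and its covariance with $z_u$ is $\omega_e\ip{a_u}\beta$. Computing the determinant of $\tG_e$ from these values gives
$$\frac{\omega'_e}{\omega_e}=\frac1{\tG_{vv}}\Big(1+\omega_e\ip\beta\beta-\omega_e\frac{\ip{a_u}\beta^2}{\tG_{uu}}\Big).$$
Direct expansion also gives $\tG_{vv}-\tG_{uu}=\omega_e\big(\ip\beta\beta-\ip\alpha\alpha\big)$.

By Lemma~\ref{lem:id}, the continuous functions $\ip{a_u}\beta$, $\ip\alpha\alpha-g_e$ and $\ip\beta\beta-g_e$ vanish on $\Omega$. They tend to zero along the trajectory. Let $\gamma$ be the value of $\log\tG_{vv}$ at one chosen vertex of $\cC$. At all other vertices of $\cC$ the value is $\gamma+o(w_\cC)$. Therefore
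$$\log(\omega'_e/\omega_e)=-\gamma+g_e\omega_e+o(w_\cC)\qquad(e\in\cC).$$

By (R1), $\cC$ has an edge of positive slope. We may assume that it also has one of negative slope, since otherwise $w_{\cC,-}=0$. For large $t$ the slopes are bounded away from zero. Summing over the edges of each sign, and using the Cauchy--Schwarz inequality to bound $\sum\omega_e^2$ from below, we get
$$\log\frac{w'_{\cC,+}}{w_{\cC,+}}\ge-\gamma+c\,w_{\cC,+}-o(w_\cC),\qquad
\log\frac{w'_{\cC,-}}{w_{\cC,-}}\le-\gamma-c\,w_{\cC,-}+o(w_\cC).$$
So each late step increases $\log(w_{\cC,+}/w_{\cC,-})$ by at least $\frac c2w_\cC$. If $\sum_tw_\cC=\infty$, the ratio tends to infinity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
Let $\Delta_t=\ell(\Omega)-\ell(\rho^t)\ge0$ and $d_t=\Delta_t-\Delta_{t+1}$. Write $\eps_t$ and $w_t$ for the values at $\rho^t$. By Lemma~\ref{lem:step}, $N(\rho^t)^2=O(d_t)$. Lemmas~\ref{lem:constant} and~\ref{lem:ratio} then give, for large $t$,
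\begin{equation}\label{eq:key}
\Delta_t+c\,(\eps_t+w_t)\ \le\ C\,d_t^{\,q}+v_t,\qquad\text{where }v_t\ge0\text{ and }\sum_tv_t<\infty .
\end{equation}
Here $v_t$ collects the clusters for which $w_\cC$ is summable. For the other clusters, $w_{\cC,-}$ has been absorbed into the left side.

\emph{Step 1: $t\Delta_t\to0$.} The terms with $\Delta_t\le2v_t$ have a finite sum. For the other large $t$ we have $\Delta_t\le2Cd_t^{\,q}$, and so
$$\Delta_t\le C\,d_t\,\Delta_t^{1-1/q}\le C\int_{\Delta_{t+1}}^{\Delta_t}\xi^{1-1/q}\,d\xi .$$
These terms also have a finite sum, because $-1<1-1/q\le0$. Thus $\sum\Delta_t<\infty$. Since $\Delta_t$ is nonincreasing, $t\Delta_t\to0$.

\emph{Step 2: $\sum_t(\eps_t+w_t)<\infty$.} By H\"older's inequality,
$$\sum_{M\le t<2M}d_t^{\,q}\le M^{1-q}\Delta_M^{\,q}=O(M^{1-2q}).$$
This is summable over $M=2^j$. Now use \eqref{eq:key}.

\emph{Step 3: all $\omega_e$ and $\rho_e$ are at least $t^{-o(1)}$.} We have $\sum_{M\le t<2M}\sqrt{d_t}\le\sqrt{M\Delta_M}\to0$, and hence $\sum_{s\le t}\sqrt{d_s}=o(\log t)$. So it suffices to show that each late step lowers $\log\omega_e$ and $\log\rho_e$ by at most $O(\sqrt{d_t})$. Lemma~\ref{lem:step} gives this for $\omega_e$, and for $\rho_e$ when $\rho_e>\rho_0$. If $\rho_e\le\rho_0$ and $e=uv$, then Lemma~\ref{lem:small} and \eqref{eq:open} give
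$$\tG_{uv}=\rho_e\big(1+\ip\alpha\alpha+\ip\beta\beta\big)+(1+\rho_e^2)\ip\alpha\beta\ \ge\ \rho_e(1-CN).$$
Since $\tG_{uu}$ and $\tG_{vv}$ are $1+O(N)$, the bound holds in this case too.

If the stratum of $\Omega$ had a cluster or more than one block, Step 3 would give $\eps_t+w_t\ge t^{-o(1)}$. This contradicts Step 2. So the stratum is $(0,1)^E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:em}]
Let $U$ be as in Theorem~\ref{thm:mle}, and suppose that $S\in U$ satisfies (R2). By Proposition~\ref{prop:escape} and Theorem~\ref{thm:mle}, every trajectory started in $(0,1)^E$ has the MLE $\hat\rho$ as its only limit point. Near $\hat\rho$ the function $\ell$ is strongly concave and $|\nabla\ell|=O(N)$. Hence $\Delta_t\le C|\nabla\ell(\rho^t)|^2\le Cd_t$ and $|\rho^t-\hat\rho|^2\le C\Delta_t$ for large $t$. The convergence is therefore eventually geometric.

For (1), take $S=\Sigma^*$. Condition (R2) holds by Theorem~\ref{thm:main}(4), and $\hat\rho=\rho^*$. For (2), the sample correlation matrix lies in $U$ with probability tending to one. For $m\ge n$ the sample covariance matrix has a density, so (R2) holds almost surely on this event, by Proposition~\ref{prop:ae}. Neither condition involves the starting point.
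\end{proof}

For $\rho^*\in Z$, Theorem~\ref{thm:mle} still rules out spurious local maxima, and Theorem~\ref{thm:em}(2) still applies. The argument for population EM breaks down because Lemmas~\ref{lem:local} and~\ref{lem:ratio} do not control an edge of slope zero. We do not know a trajectory that fails to converge to $\rho^*$ in this case.

\end{document}
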